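\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,float}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Del Pezzo surfaces with a prescribed anticanonical curve]{On the inverse Galois problem for del Pezzo surfaces of degree 1 with a prescribed anticanonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite field with $q\geq 11$ elements and each of the 112 types of del Pezzo surfaces of degree 1, we determine which curves occur as an anticanonical curve on a surface of that type. For 102 types, every geometrically integral projective curve of arithmetic genus 1 occurs. The criterion behind the classification fails over each smaller field. As a consequence, every elliptic curve over $\bF_q$ occurs for every type if and only if $q\geq 41$.
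\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A del Pezzo surface of degree $d$ is a smooth, projective, geometrically integral surface $X$ with $-K_X$ ample and $K_X^2=d$. If $d=1$ and the ground field is $\bF_q$, then Frobenius acts on the geometric Picard group through an element $w\in W(E_8)$. The conjugacy class of $w$ is the \emph{type} of $X$. There are 112 classes \cite{Carter}, and we number them as in \cite{K1}. The inverse Galois problem asks which types exist over a given finite field.

Every anticanonical curve on such a surface is a geometrically integral projective curve of arithmetic genus 1. We call curves of this kind \emph{Weierstrass curves}. Over $\bF_q$ they are the elliptic curves, the split and the non-split nodal cubic, and the cuspidal cubic. This suggests a finer form of the problem.

\begin{question}\label{question}
Given a type and a Weierstrass curve $C$ over $\bF_q$, is there a del Pezzo surface over $\bF_q$ of this type with an anticanonical curve isomorphic to $C$ over $\bF_q$?
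\end{question}

If so, we say that the type \emph{exists with} $C$. A type of degree 1 exists over $\bF_q$ exactly when it exists with some $C$.

Let us review what is known when no curve is prescribed. Banwait, Fit\'e, and Loughran \cite{BFL} determined the possible traces of Frobenius and showed that all types exist for large $q$. Degrees at least 2 were settled by Trepalin and Loughran \cite{Trepalin,LT}. In degree 1, Karras \cite[Theorem 1.2]{K1} solved the problem for 85 types, and Trip \cite{Trip} independently treated an overlapping set of types. Karras \cite{K2} has since handled the remaining 27 types. His construction uses the cuspidal cubic. For $q\geq 8$ it answers Question \ref{question} positively for this one curve, provided that neither $w$ nor $-w$ fixes a root \cite[Theorems A and B]{K2}. Elliptic curves were used by Rybakov and Trepalin \cite[\S 5]{RT} to construct minimal cubic surfaces.

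We answer Question \ref{question} for all types and all curves when $q\geq 11$. Let $A^+$ be the group of smooth $\bF_q$-points of $C$, and let $A^-$ be the corresponding group for the quadratic twist of $C$. The \emph{rank} of a finite abelian group is its minimal number of generators.

\begin{theo}\label{main1}
Let $q\geq 11$, and let $C$ be a Weierstrass curve over $\bF_q$. In degree $1$, the following holds:
\begin{enumerate}
\item Type $1$ exists with $C$ if and only if $A^+$ is neither cyclic of order at most $29$ nor of rank $2$ and order at most $24$.
\item Type $2$ exists with $C$ if and only if $A^+$ is neither cyclic of order at most $17$ nor of rank $2$ and order at most $12$.
\item Type $4$ exists with $C$ if and only if $A^+$ is neither cyclic of order at most $11$ nor isomorphic to $\bZ/2\times\bZ/4$.
\item Type $3$ exists with $C$ if and only if $A^+$ is neither cyclic of order at most $9$ nor isomorphic to $\bZ/3\times\bZ/3$.
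\item Type $7$ exists with $C$ if and only if $|A^+|\geq 8$.
\item For types $83$, $52$, $90$, $28$, and $54$, statements \textup{(1)} to \textup{(5)} hold, in this order, with $A^-$ in place of $A^+$.
\item The other $102$ types exist with every $C$.
\end{enumerate}
\end{theo}

All the exceptions have one source. For $w\in W(E_8)$, let $R^{\pm}$ be the system of roots $\alpha$ with $w\alpha=\pm\alpha$. We say that a root system $\Psi$ \emph{fits into} an abelian group $A$ if some homomorphism $\bZ\Psi\to A$ vanishes on no root. Over every finite field, the condition
\begin{equation}\label{star}
R^+\text{ fits into }A^+\quad\text{and}\quad R^-\text{ fits into }A^- \tag{$*$}
\end{equation}
is necessary for the type of $w$ to exist with $C$. We determine the fields over which it is always sufficient.

\begin{theo}\label{main2}
The following holds in degree $1$:
\begin{enumerate}
\item If $q\geq 11$, then the type of $w$ exists with $C$ if and only if \eqref{star} holds.
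\item For every prime power $q\leq 9$, there are $w$ and $C$ satisfying \eqref{star} such that the type of $w$ does not exist with $C$.
\end{enumerate}
\end{theo}

Part (1) carries over to degrees 2, 3, and 4, see Proposition \ref{higher}. We obtain the following statements, which cover all finite fields.

\begin{coro}\label{coro}
Let $q$ be a prime power.
\begin{enumerate}
\item All $112$ types of degree $1$ exist with a given Weierstrass curve over $\bF_q$ if and only if types $1$ and $83$ do.
\item Put $q_1=41$, $q_2=27$, $q_3=19$, and $q_4=16$. For $1\leq d\leq 4$, every type of degree $d$ exists with every elliptic curve over $\bF_q$ if and only if $q\geq q_d$.
\end{enumerate}
\end{coro}

\begin{rema}
For $q\geq 11$, forgetting the curve in Theorem \ref{main1} gives back the classification of \cite{K1,K2}, with a proof that needs no computer search.

Two ideas are taken from earlier work. The description of a surface with an anticanonical curve by a homomorphism from the root lattice to $\Pic^0$ of the curve is classical, see \cite{Looijenga,Merindol}. Karras \cite{K2} combines its cuspidal case with descent to $\bF_q$ and then discards bad homomorphisms one orbit of roots at a time. Our count in \S\ref{sec:count} is modelled on his. The additional work concerns the roots fixed by $w^2$, for which such a count is too weak, and the torsion points of $C$, which make some orbits discard more than their share.
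\end{rema}

In \S\ref{sec:foundations}, we collect facts on root systems and Weierstrass curves and translate Question \ref{question} into a problem on homomorphisms. The theorems are proved in \S\ref{sec:igp}, which begins with an outline and ends with the cases left open.

\section{Foundations on del Pezzo surfaces and anticanonical curves}\label{sec:foundations}

Throughout, $p$ is the characteristic of $\bF_q$, $k$ is an algebraic closure, and $\sigma$ is the $q$-power Frobenius of $k$. A bar over a variety denotes base change to $k$. For del Pezzo surfaces we use \cite[Chapter IV]{Manin} and \cite{Demazure}, and for root systems \cite{Bourbaki}.

\subsection{Root systems and types}\label{sec:roots}

Let $5\leq r\leq 8$. Let $I^{1,r}$ be the lattice with orthogonal basis $L_0,\dots,L_r$, where $L_0^2=1$ and $L_i^2=-1$ for $i\geq1$, and put $K=-3L_0+L_1+\dots+L_r$. A \emph{marking} of a del Pezzo surface $Y$ of degree $9-r$ over $k$ is an isometry $I^{1,r}\to\Pic(Y)$ sending $K$ to $K_Y$. A marking presents $Y$ as a blow-up of the plane in $r$ points in general position. In particular, an automorphism of $Y$ acting trivially on $\Pic(Y)$ is the identity.

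With the sign of the form reversed, $\Lambda_r=K^\perp$ is the root lattice of type $E_r$, where $E_5=D_5$. We write $\Lambda=\Lambda_8$ and $W=W(E_8)$, and $R$ denotes the set of the 240 roots. The \emph{norm} of a vector $x$ is $(x,x)$. We use the standard orthonormal coordinates, in which the roots are the vectors $\pm e_i\pm e_j$ and the vectors $\frac12(\pm e_1\pm\dots\pm e_8)$ with an even number of minus signs.

We need two standard facts about a subspace $U\subseteq\Lambda\otimes\bR$. The roots in $U$ generate a direct summand of $\Lambda$. An element of $W$ that fixes $U$ pointwise lies in the Weyl group of $R\cap U^\perp$.

Table \ref{tab:types} lists the types for which the fixed space of $w$ has dimension at least 5, see \cite{Carter} or the appendix of \cite{K1}. Here $R^+$ is the system orthogonal to the Carter diagram.

\begin{table}[H]
\centering
\caption{Types with a large fixed space}\label{tab:types}
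\begin{tabular}{lccccccc}
\toprule
Type of $w$ & 1&2&3&4&5&6&7\\
\midrule
Carter symbol & $\emptyset$&$A_1$&$A_1^2$&$A_2$&$A_1^3$&$A_2\times A_1$&$A_3$\\
$R^+$ & $E_8$&$E_7$&$D_6$&$E_6$&$D_4\times A_1$&$A_5$&$D_5$\\
Type of $-w$ & 83&52&28&90&16&64&54\\
\bottomrule
\end{tabular}
\end{table}

For every other type, $R^+$ has rank at most 4. The involutions whose two eigenspaces both have dimension at least 2 are those of types 3, 5, 8, 9, 16, and 28. Types 8 and 9 are stable under $w\mapsto -w$ and have $R^\pm\simeq D_4$ and $R^\pm\simeq A_1^4$, respectively.

\subsection{Weierstrass curves over finite fields}

Let $C$ be a Weierstrass curve over $\bF_q$. Then $G=\Pic^0_C$ is a smooth connected group of dimension 1. It acts on $C$ by translations, simply transitively on the smooth locus, and translations act trivially on $\Pic^0(\ov C)$. Put $M=G(k)$, and let $F$ be the action of $\sigma$ on $M$. Passing to the quadratic twist replaces $F$ by $-F$, so
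\[A^\pm=\{x\in M\mid Fx=\pm x\}.\]
We put $N^\pm=|A^\pm|$. There are three cases.
\begin{itemize}
\item If $C$ is elliptic, then $N^\pm=q+1\mp a$ with $|a|\leq2\sqrt q$, and $A^\pm$ has rank at most 2. We let $\pi$ be a complex root of $x^2-ax+q$. Every integer $a$ prime to $q$ with $|a|\leq 2\sqrt q$ occurs \cite[Theorem 4.1]{Waterhouse}.
\item If $C$ is nodal, then $M=k^\times$ and $F$ raises to the power $\pm q$. The groups $A^\pm$ are cyclic, of orders $q-1$ and $q+1$ in some order.
\item If $C$ is cuspidal, then $(M,F)=(k,\sigma)$ and $A^\pm\simeq\bF_q$.
\end{itemize}

For a finitely generated abelian group $L$ with an automorphism $w$ of finite order, let
\[H(L)=\{\varphi\in\Hom(L,M)\mid \varphi\circ w=F\circ\varphi\}\]
be the group of \emph{equivariant} homomorphisms.

\begin{lem}\label{lang}
The following holds:
\begin{enumerate}
\item If $L$ is a lattice and $L'$ is a $w$-stable primitive sublattice, then the restriction $H(L)\to H(L')$ is surjective with kernel $H(L/L')$.
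\item If $L$ is a lattice on which $w$ has characteristic polynomial $\chi$, then $|H(L)|=|\chi(\pi)|^2$ for elliptic $C$, and $|H(L)|=|\chi(\pm q)|$ for nodal $C$.
\item If $C$ is cuspidal, then $|H(L)|=q^{\dim L/pL}$ for every $L$.
\end{enumerate}
\end{lem}

\begin{proof}
For a lattice $L$ of rank $\ell$, the map $\varphi\mapsto F\varphi w^{-1}$ is the Frobenius of a twisted form of $\Hom(L,G)\simeq G^\ell$, and $H(L)$ is its group of rational points. As $\Hom(L/L',G)$ is connected, (1) follows from Lang's theorem \cite{Lang}. The number of rational points is the degree of the separable isogeny $\varphi\mapsto F\varphi-\varphi w$, which gives (2). In (3), the map $\varphi\mapsto F\varphi w^{-1}$ is a bijective $\sigma$-semilinear operator on the $k$-vector space $\Hom(L,k)$, so its fixed points form an $\bF_q$-structure.
\end{proof}

\subsection{Anticanonical curves}

We call a homomorphism on a sublattice of $\Lambda_r$ \emph{regular} if it vanishes on no root of that sublattice. For cuspidal $C$ and $r=8$, the construction in the next proposition is that of \cite[Theorem A]{K2}.

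\begin{prop}\label{dictionary}
Let $5\leq r\leq 8$ and $w\in W(E_r)$. The type of $w$ in degree $9-r$ exists with $C$ if and only if $H(\Lambda_r)$ contains a regular element.
\end{prop}

\begin{proof}
Let $C$ be an anticanonical curve on $X$, and mark $\ov X$ so that Frobenius acts by $w$. Then $\varphi(\alpha)=\cO(\alpha)|_{\ov C}$ defines an element of $H(\Lambda_r)$. Let $\alpha$ be a root. Since $-K$ is ample, none of $\alpha$, $-\alpha$, $\alpha+K$ is effective. Riemann--Roch and Serre duality give $H^1(\ov X,\cO(\alpha+K))=0$. The restriction sequence then shows that $\varphi(\alpha)$ has no non-zero section. Hence $\varphi$ is regular.

Conversely, let $\varphi\in H(\Lambda_r)$ be regular. A \emph{realization} of $\varphi$ is a triple $(Y,m,\iota)$ consisting of a del Pezzo surface over $k$, a marking, and an isomorphism $\iota$ from $\ov C$ onto an anticanonical curve, such that $\iota^*m=\varphi$ on $\Lambda_r$.

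\emph{Existence.} Choose a smooth point $p_1\in\ov C$. As $I^{1,r}=\Lambda_r\oplus\bZ L_1$, we can extend $\varphi$ to $I^{1,r}\to\Pic(\ov C)$ by $L_1\mapsto\cO(p_1)$. Then $\varphi(L_i)=\cO(p_i)$ for smooth points $p_i$, which are distinct because the $L_i-L_j$ are roots. The bundle $\varphi(L_0)$ has degree 3 and embeds $\ov C$ as a plane cubic. By B\'ezout's theorem, a line through three of the points, a conic through six, or a cubic through eight that is singular at one of them would force $\varphi$ to vanish on the corresponding root. So the points are in general position, and blowing them up gives a realization.

\emph{Uniqueness.} Any realization is recovered in this way from the homomorphism $\iota^*m$ on $I^{1,r}$. Given two realizations, we can compose one of the embeddings with a translation so that the two homomorphisms agree on $L_1$, and hence on $I^{1,r}$. The marked surfaces are therefore isomorphic, by an isomorphism that induces a translation on $\ov C$.

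\emph{Descent.} Since $F\varphi w^{-1}=\varphi$, the conjugate triple $(Y^\sigma,m^\sigma w^{-1},\iota^\sigma)$ is again a realization. This yields a $\sigma$-semilinear automorphism $f$ of $Y$ that acts on the Picard group by $w$, and on $\ov C$ by $\sigma$ followed by a translation. Choose $n$ such that $w^n=1$ and all the data are defined over $\bF_{q^n}$. On the model over $\bF_{q^n}$, the automorphism $f^n$ acts trivially on the Picard group, so it is the identity. By Galois descent we obtain a surface over $\bF_q$ of the type of $w$, with an anticanonical curve that is a twist of $C$ by a class in $H^1(\bF_q,G)$. This group vanishes by Lang's theorem.
\end{proof}

An equivariant homomorphism maps $R^\pm$ to $A^\pm$. Thus \eqref{star} is necessary for every $q$.

\section{The inverse Galois problem with a prescribed curve}\label{sec:igp}

\subsection{Proof structure}

In \S\ref{sec:fit}, we decide which root systems fit into which groups. This reduces Theorem \ref{main1} to Theorem \ref{main2}(1). For the latter, we must find a regular element of $H(\Lambda)$ when $q\geq11$ and \eqref{star} holds. Put
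\[\Lambda^\pm=\ker(w\mp1)\subseteq\Lambda,\qquad \Lambda_0=\ker(w^2-1)\subseteq\Lambda.\]
We proceed in two steps:
\begin{enumerate}
\item We construct a regular element of $H(\Lambda_0)$ explicitly (\S\ref{sec:invol}).
\item We show by counting that every such element has a regular equivariant extension to $\Lambda$ (\S\ref{sec:count}).
\end{enumerate}
Both steps exclude the cuspidal cubic in characteristic 2, which is treated in \S\ref{sec:char2}. Theorem \ref{main2}(2) and Corollary \ref{coro} are proved in \S\ref{sec:small}.

Replacing $(w,F)$ by $(-w,-F)$ does not change $H(\Lambda)$, and it interchanges the superscripts $+$ and $-$. We refer to this as \emph{twisting}.

\subsection{Root systems and finite abelian groups}\label{sec:fit}

A \emph{class} of a finite abelian group $A$ is a set $\{x,-x\}$. There are $(|A|+|A[2]|)/2$ classes. Elements are \emph{separated} if they lie in pairwise distinct classes. The first part of the next proposition is well known.

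\begin{prop}\label{fit}
Let $A$ be an abelian group of order $N$.
\begin{enumerate}
\item If $A$ is cyclic, an irreducible simply laced root system with Coxeter number $h$ fits into $A$ if and only if $N\geq h$.
\item The system $A_n$ fits into $A$ if $N>n$. The system $D_n$ fits into $A$ if $A$ has at least $n$ classes, and for odd $N$ the converse holds.
\item If $A$ has rank $2$, then $E_6$, $E_7$, $E_8$ fit into $A$ if and only if $N\geq 9$, $16$, $25$, respectively.
\item The system $E_8$ fits into $(\bZ/2)^4$ and into $(\bZ/3)^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Psi$ be irreducible, and let $\alpha_0,\dots,\alpha_r$ be the nodes of its extended Dynkin diagram. They generate $\bZ\Psi$ subject to one relation $\sum c_j\alpha_j=0$, whose coefficients (the \emph{labels}) satisfy $c_0=1$ and $\sum c_j=h$. We use Kac coordinates \cite[\S 8.6]{Kac}. Up to the Weyl group, every homomorphism $\bZ\Psi\to\bZ/m$ is given by $\alpha_j\mapsto s_j$ for integers $s_j\geq0$ with $\sum c_js_j=m$. The roots in its kernel form the system with basis $\{\alpha_j\mid s_j=0\}$. (To see this, lift the homomorphism to a coweight $\lambda$ and move $\lambda/m$ into the fundamental alcove.) This proves (1).

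For (2), send the standard basis vectors to distinct, respectively separated, elements. If $N$ is odd, every homomorphism from the lattice $D_n$ to $A$ extends to $\bZ^n$, which gives the converse.

For (3), write $A=\bZ/m\times\bZ/n$ with $2\leq m\mid n$. The labelled extended diagrams are the following:
\begin{itemize}
\item $E_6$: the chain $1,2,3,2,1$, with a chain $2,1$ attached to $3$;
\item $E_7$: the chain $1,2,3,4,3,2,1$, with a node $2$ attached to $4$;
\item $E_8$: the chain $1,2,3,4,5,6,4,2$, with a node $3$ attached to $6$.
\end{itemize}
We claim that $\Psi$ fits into $A$ if and only if $n\geq n_0$, with $n_0$ as in Table \ref{tab:fit}. This is equivalent to (3).

\begin{table}[H]
\centering
\caption{Groups of rank 2}\label{tab:fit}
\begin{tabular}{cccccl}
\toprule
$\Psi$&$m$&$n_0$&$c_i$&$\Psi_i$&Unavoidable subsystems\\
\midrule
$E_6$&2&6&2&$A_5\times A_1$&$A_5,D_5$\\
&$\geq3$&3&3&$A_2^3$&\\
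$E_7$&2&8&2&$A_7$&$A_7,D_6,E_6$\\
&3&6&3&$A_5\times A_2$&$A_5,D_5$\\
&$\geq4$&4&4&$A_3^2\times A_1$&\\
$E_8$&2&14&2&$D_8$&$D_8,E_7$\\
&3&9&3&$A_8$&$A_8,D_7,E_6$\\
&4&8&4&$D_5\times A_3$&$A_7,D_5$\\
&$\geq5$&5&5&$A_4^2$&\\
\bottomrule
\end{tabular}
\end{table}

Suppose that $\Psi$ fits into $A$. In the rows with an empty last column, $n\geq m\geq n_0$ holds automatically. In the other rows, deleting nodes whose labels sum to at most $m$ always leaves a diagram containing one of the systems in the last column. So the kernel of the first coordinate $\bZ\Psi\to\bZ/m$ contains such a system, which must then fit into $\bZ/n$. By (1), we get $n\geq n_0$.

Conversely, let $n\geq n_0$. Let $i$ be a node with label $c_i$ whose deletion leaves $\Psi_i$. As first coordinate take $s_i=1$, $s_0=m-c_i$, and all other $s_j=0$. The roots in its kernel lie in $\Psi_i$. As second coordinate take $\alpha_j\mapsto b_j$, for integers $b_j$ with $\sum c_jb_j=0$ chosen as follows. If $c_i\neq4$, then $c_i$ divides $h$, so we may put $b_j=1$ for all $j\neq i$ and solve for $b_i$. If $c_i=4$, then $h\equiv2\pmod 4$. We make the same choice, except that $b_j=2$ at the node with label 2 in the factor $A_1$ (for $E_7$) or $A_3$ (for $E_8$). In all cases the positive roots of $\Psi_i$ take values between 1 and $n_0-1$. This proves the claim.

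For (4), the space $\Lambda/2\Lambda$ with the quadratic form $(x,x)/2$ is a sum of four hyperbolic planes. Its quotient by a totally singular subspace of dimension 4 kills no root. For $(\bZ/3)^3$, use the first coordinate from the row $(E_8,3)$. Enumerate $(\bZ/3)^2$ as $x_1,\dots,x_9$, send the $j$th node of the chain $A_8$ to $x_j-x_{j+1}$, and send the remaining node to 0. The $j$th label is congruent to $j$ modulo 3, so the relation maps to $\sum x_j=0$. We obtain a homomorphism that vanishes on no root of $A_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, assuming Theorem \ref{main2}(1)]
For $q\geq11$ we have $N^\pm\geq6$, so $A^\pm$ has at least four classes. Hence $D_4$ and the systems $A_n$ with $n\leq5$ fit into $A^\pm$. A root system fits into a group exactly when all its components do. By \S\ref{sec:roots}, condition \eqref{star} can therefore fail only for the ten types named in the theorem. For these it asks that $E_8$, $E_7$, $E_6$, $D_6$, or $D_5$ fit into the relevant group.

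If this group is cyclic, we use the Coxeter numbers $30,18,12,10,8$. If it has rank 2, we use parts (2) and (3) of Proposition \ref{fit}, noting that it has at least six classes unless it is $(\bZ/3)^2$, which has five. If it has rank at least 3, it is the additive group of $\bF_q$. It then contains $(\bZ/2)^4$, $(\bZ/3)^3$, or $(\bZ/p)^2$ with $p\geq5$, so $E_8$ and all its subsystems fit into it.
\end{proof}

\subsection{Roots fixed by the square of Frobenius}\label{sec:invol}

In this subsection and the next, we assume that $q\geq11$ and that $C$ is not cuspidal of characteristic 2. Then $|M[2]|\leq 4$. The group $A^+\cap A^-=A^+[2]=A^-[2]$ has order $t\in\{1,2,4\}$, and
\begin{equation}\label{sizes}
N^\pm\geq6,\qquad N^++N^-\geq22,\qquad |2A^\pm|=N^\pm/t\geq2.
\end{equation}
We will often use that an equivariant homomorphism vanishing on $\alpha$ also vanishes on $\alpha\pm w\alpha$.

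\begin{lem}\label{rankone}
If $\Lambda^-$ has rank at most $1$ and $R^+$ fits into $A^+$, then $H(\Lambda_0)$ contains a regular element.
\end{lem}

\begin{proof}
Since $\bZ R^+$ is primitive, Lemma \ref{lang} gives $\varphi\in H(\Lambda_0)$ vanishing on no root of $R^+$. If $\Lambda^-=0$, we are done. Otherwise let $\Lambda^-=\bZ v$, and write $x-wx=n(x)v$ for $x\in\Lambda_0$. For $y\in A^-$, the homomorphism $x\mapsto n(x)y$ is equivariant, vanishes on $\Lambda^+$, and sends $v$ to $2y$. After adding one of these to $\varphi$, we have $\varphi(v)\neq0$.

Suppose that $\varphi(\alpha)=0$ for a root $\alpha\in\Lambda_0$. Neither $\alpha$ nor $\alpha+w\alpha$ lies in $R^+$, so $(\alpha,w\alpha)\in\{-2,0,1\}$. Then $\alpha$ or $\alpha-w\alpha$ is a vector of norm 2 or 4 in $\Lambda^-$. Such a vector is primitive and so equals $\pm v$, a contradiction.
\end{proof}

\begin{lem}\label{involutions}
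Let $w$ be of type $3$, $5$, $8$, $9$, $16$, or $28$, and assume \eqref{star}. Then $H(\Lambda)$ contains a regular element.
\end{lem}

\begin{proof}
By twisting, it suffices to treat types 3, 8, 5, and 9. For $b\in\{4,6\}$, let $w_b$ fix $e_1,\dots,e_b$ and negate the other $e_i$. Then $w_6$ has type 3 and $w_4$ has type 8. We start with a construction for these two elements.

Let $x_1,\dots,x_b\in A^+$ have sum $S^+$. By Lang's theorem, the solutions $s\in M$ of $s+Fs=S^+$ form a coset of $A^-$. The elements $s-Fs$ therefore fill a coset $\kappa$ of $2A^-$ in $A^-$. If $S^+=0$, then $\kappa=2A^-$. Let $x_{b+1},\dots,x_8\in A^-$ have sum $S^-\in\kappa$, and choose a solution $s$ with $s-Fs=S^-$. Since $2s=S^++S^-$ and $Fs=s-S^-$, the rules
\[e_i\mapsto x_i,\qquad \tfrac12(e_1+\dots+e_8)\mapsto s\]
define, by restriction, an element of $H(\Lambda)$. It kills no root $\pm e_i\pm e_j$ if $x_1,\dots,x_8$ are separated. It can kill a root $\frac12\sum\varepsilon_ie_i$ only if
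\begin{equation}\label{half}
\sum_{i\leq b}\varepsilon_ix_i=0\quad\text{and}\quad\sum_{i>b}\varepsilon_ix_i=0.
\end{equation}

Call an element $x$, or its class, \emph{free} if $2x\neq0$. The group $A^\pm$ has $(N^\pm-t)/2$ free classes, and a free element of one of the two groups is separated from every element of the other. Note that $\bZ/2\times\bZ/6$ has four free classes, one in each coset of its subgroup of doubles.

\medskip\noindent\emph{Type $3$.} Here \eqref{half} cannot hold when $x_7$ and $x_8$ are separated. As $D_6$ fits into $A^+$, this group has at least six classes, by \S\ref{sec:fit}.

If $N^+-t\geq12$, take separated free elements $x_1,\dots,x_6$, put $x_7=0$, and take $x_8\in\kappa\setminus\{0\}$.

If $N^-\geq4t$, take any separated $x_1,\dots,x_6$ and any $S^-\in\kappa\setminus\{0\}$. Choose $x_7$ with $2x_7\notin\{0,S^-,2S^-\}$, and put $x_8=S^--x_7$. Then $x_7$ and $x_8$ are free and separated.

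If neither inequality holds, \eqref{sizes} forces $t=4$ and $A^\pm\simeq\bZ/2\times\bZ/6$. Take separated non-zero elements $x_1,\dots,x_6$, put $x_7=0$, and take a free $x_8\in\kappa$.

\medskip\noindent\emph{Type $8$.} By twisting, we may assume $N^-\geq N^+$, so $N^-\geq11$. We distinguish four cases.

(a) Let $t=1$. Then $\kappa=A^-$. Take any separated $x_1,\dots,x_4$. If $N^-\geq17$, take separated non-zero $x_5,x_6,x_7$, and choose $x_8$ different from the at most 15 elements $0$, $\pm x_5$, $\pm x_6$, $\pm x_7$, $\pm x_5\pm x_6\pm x_7$. Otherwise $A^-$ is cyclic of order 11, 13, or 15, and we take $(x_5,\dots,x_8)=(1,2,3,5)$. A signed sum of these vanishes only if $N^-=11$ and all signs agree. If $N^-=11$, then also $N^+=11$, and we choose $(x_1,\dots,x_4)=(1,2,3,-5)$. Now \eqref{half} requires an odd number of minus signs, which no root has.

(b) Let $t\geq2$ and $N^+=6$. Then $C$ is elliptic, $q=11$, and $N^-=18$. The group $A^-$ is cyclic by the Weil pairing, because $3\nmid q-1$. Take $(x_1,\dots,x_4)=(0,1,2,3)$ in $\bZ/6$ and $(x_5,\dots,x_8)=(1,2,3,8)$ in $\bZ/18$. Then $S^+=0$ and $S^-\in2A^-=\kappa$. The last four elements are free and separated, and none of their signed sums vanishes.

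In the remaining two cases we arrange $S^+\notin2A^+$, which rules out \eqref{half}.

(c) Let $t\geq2$, $N^+\geq8$, and $N^-\geq4t$. Choose five separated elements of $A^+$, among them 0 and an element outside $2A^+$. Omitting a suitable one of these two leaves $x_1,\dots,x_4$ with $S^+\notin2A^+$. It remains to find four separated free elements of $A^-$ with sum in $\kappa$.

If $t=2$, there are at least five free classes, and both cosets of $2A^-$ contain one. Choose five that meet both cosets, and omit one from the appropriate coset. If $t=4$, there are at least six free classes. Each non-zero coset contains one, since it consists of at least four non-zero elements. Choose six that meet all three non-zero cosets. Two of them lie in a common coset, so every element of $A^-/2A^-\simeq(\bZ/2)^2$ is a sum of two of the six. Omit an appropriate pair.

(d) In the only case left, $t=4$ and $A^\pm\simeq\bZ/2\times\bZ/6$. Three of the four free classes can be chosen with sum in any given coset. Put $x_1=0$, and take separated free $x_2,x_3,x_4$ with $S^+\notin2A^+$. Let $x_5$ have order 2, and take separated free $x_6,x_7,x_8$ with $S^-\in\kappa$.

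\medskip\noindent\emph{Type $5$.} Let $w$ fix $e_1,\dots,e_4$, negate $e_5$ and $e_6$, and interchange $e_7$ and $e_8$. Put $\gamma=e_7+e_8$. On $\Lambda\cap\gamma^\perp$ we have $w=w_4$. So the result for type 8 and Lemma \ref{lang} give $\varphi\in H(\Lambda)$ that is regular on $\Lambda\cap\gamma^\perp$. After adding $x\mapsto(x,\gamma)y$ for a suitable $y\in A^+$, we also have $\varphi(\gamma)\neq0$.

Up to sign, the remaining roots satisfy $(\alpha,\gamma)=1$. If $\alpha=e_j\pm e_i$ with $j\in\{7,8\}$ and $i\in\{5,6\}$, then $\alpha+w\alpha=\gamma$. Otherwise $\alpha-w\alpha$ is one of the roots $\pm(e_7-e_8)$, $\pm e_5\pm e_6$ of $\gamma^\perp$. Hence $\varphi$ is regular.

\medskip\noindent\emph{Type $9$.} Let $w$ fix $e_1,e_2$, negate $e_3,e_4$, and interchange $e_5$ with $e_6$ and $e_7$ with $e_8$. Then $\Lambda^+$ and $\Lambda^-$ have bases of orthogonal roots $\gamma_1,\dots,\gamma_4$ and $\beta_1,\dots,\beta_4$. By twisting, assume $N^+\geq11$. Send the $\gamma_i$ to separated non-zero elements of $A^+$, and extend to $\varphi\in H(\Lambda)$. Then $\varphi$ kills no vector of norm 2 or 4 in $\Lambda^+$. After adding $x\mapsto\sum(x,\beta_i)y_i$ for suitable $y_i\in A^-$, it kills no $\beta_i$ either. For every root $\alpha$, one of $\alpha$ and $\alpha\pm w\alpha$ is either a vector of norm 2 or 4 in $\Lambda^+$ or some $\pm\beta_i$. So $\varphi$ is regular.
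\end{proof}

\begin{prop}\label{step1}
If \eqref{star} holds, then $H(\Lambda_0)$ contains a regular element.
\end{prop}

\begin{proof}
By the two lemmas and twisting, we may assume that $w^2\neq1$ and that $\Lambda^+$ and $\Lambda^-$ have rank at least 2. Put
\begin{equation}\label{psi}
V=(\Lambda_0\otimes\bR)^\perp,\qquad\Psi=R\cap V.
\end{equation}
Then $w^2\in W(\Psi)$. As $w^2$ fixes no non-zero vector of $V$, the system $\Psi$ spans $V$ and $\dim V$ is even.

Choose $u\in W(\Psi)w$ preserving a basis $\Delta$ of $\Psi$. Then $u^2\in W(\Psi)$ preserves $\Delta$, so $u^2=1$. Moreover, $u$ agrees with $w$ on $\Lambda_0$ and fixes the sum of the roots in $\Delta$. If $u$ is trivial on $V$, multiply it by the reflection in a root of $\Delta$. Now $u$ is an involution with both eigenvalues $\pm1$ on $V$, so its eigenspaces have dimension at least 3. It is therefore of type 5, 8, 9, or 16, and satisfies \eqref{star} automatically. Apply Lemma \ref{involutions} to $u$ and restrict to $\Lambda_0$.
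\end{proof}

\subsection{Counting extensions}\label{sec:count}

Define $V$ and $\Psi$ by \eqref{psi}. As above, $\Psi$ spans $V$ and has even rank. The orthogonal projection $x\mapsto\bar x$ to $V$ identifies $\Lambda/\Lambda_0$ with a lattice $\bar\Lambda$ consisting of weights of $\Psi$. For a root $\alpha\notin\Lambda_0$, put
\[o(\alpha)=|\{\pm w^j\alpha\mid j\in\bZ\}|,\qquad e(\alpha)=|\{\psi(\bar\alpha)\mid\psi\in H(\bar\Lambda)\}|.\]

Fix a regular element of $H(\Lambda_0)$. By Lemma \ref{lang}, its equivariant extensions form a coset of $H(\bar\Lambda)$. The proportion of them that vanish on $\alpha$ is at most $1/e(\alpha)$, and these vanish on all $\pm w^j\alpha$. Hence a regular extension exists once we show
\begin{equation}\label{goal}
\sum_{\alpha\in R\setminus\Lambda_0}\frac1{o(\alpha)e(\alpha)}<1.
\end{equation}

Let $\mu$ be the minimal polynomial of $w$ on $\bQ[w]\bar\alpha$, and let $\ell$ be its degree. It is a product of distinct cyclotomic polynomials $\Phi_n$ with $n\geq3$. Put
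\[L=\bQ[w]\bar\alpha\cap\bar\Lambda,\qquad T=L/\bZ[w]\bar\alpha.\]
Since $H(\bar\Lambda)\to H(L)$ is onto, we have
\begin{equation}\label{e}
e(\alpha)=|H(L)|/|H(T)|.
\end{equation}
We call $\alpha$ \emph{special} if $\ell=2$ and $T\neq0$.

By Lemma \ref{lang}, $|H(L)|=\prod_{\Phi_n\mid\mu}P_n$, where $P_n$ is $|\Phi_n(\pi)|^2$, $|\Phi_n(\pm q)|$, or $q^{\deg\Phi_n}$ for elliptic, nodal, or cuspidal $C$. For elliptic $C$ one computes
\[P_4=a^2+(q-1)^2,\qquad P_3,\,P_6=\Bigl(a\pm\frac{q+1}2\Bigr)^2+\frac34(q-1)^2.\]
The polynomials $\Phi_n$ of degree at most 8 have coefficients in $\{0,\pm1\}$, so $|\Phi_n(z)|\geq|z|^{\deg\Phi_n}\bigl(1-\frac1{|z|-1}\bigr)$ for $|z|>1$. Since $q\geq 11$, we obtain for all three kinds of curves
\begin{equation}\label{P}
P_4\geq100,\qquad P_3,P_6\geq75,\qquad P_n\geq0.3\cdot11^{\deg\Phi_n}.
\end{equation}

\begin{lem}\label{nonspecial}
If $\alpha$ is not special, then $o(\alpha)e(\alpha)\geq400$.
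\end{lem}

\begin{proof}
Let $\ell=2$, so $T=0$. If $\mu=\Phi_4$, then $o(\alpha)\geq4$, and otherwise $o(\alpha)\geq6$. The claim follows from \eqref{e} and \eqref{P}.

Let $\ell\geq4$. We first bound $T$. By Hadamard's inequality, the lattice $\bZ[w]\bar\alpha$ has determinant at most $2^\ell$. For $x,y\in\Lambda$ we have $((1-w^2)\bar x,\bar y)=((1-w^2)x,y)\in\bZ$. Hence $\det(1-w^2\mid L)\cdot\det L$ is a non-zero integer, and therefore
\begin{equation}\label{T}
|T|^2\leq2^\ell\det(1-w^2\mid L)=2^\ell\mu(1)\mu(-1).
\end{equation}
Also $o(\alpha)\geq8$ if $\mu$ has an irreducible factor of degree at least 4. Otherwise $\mu$ has at least two of the factors $\Phi_3,\Phi_4,\Phi_6$, and $o(\alpha)\geq12$.

Suppose that $C$ is not cuspidal. Then $|H(T)|\leq|\Hom(T,M)|\leq|T|^2$, so
\[e(\alpha)\geq\prod_{\Phi_n\mid\mu}\frac{P_n}{2^{\deg\Phi_n}\Phi_n(1)\Phi_n(-1)}.\]
By \eqref{P}, the factors with $n=3,4,6$ are at least $25/4$. The other factors exceed 50, because $\Phi_n(1)\Phi_n(-1)$ is at most 5 in degree 4 and at most 7 in degrees 6 and 8. We conclude since $8\cdot50=400$ and $12\cdot(25/4)^2>400$.

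Suppose that $C$ is cuspidal, so $p$ is odd. The eigenvalues of $1-w^2$ have absolute value at most 2, so \eqref{T} gives $|T|\leq2^\ell<p^{\ell-1}$. Thus $\dim T/pT\leq\ell-2$, and Lemma \ref{lang}(3) gives $e(\alpha)\geq q^2\geq 121$.
\end{proof}

Let $n_4$ be the number of special roots with $\mu=\Phi_4$, and let $n_3$ be the number of those with $\mu\in\{\Phi_3,\Phi_6\}$.

\begin{lem}\label{special}
A special root satisfies $o(\alpha)e(\alpha)\geq100$ if $\mu=\Phi_4$, and $o(\alpha)e(\alpha)\geq50$ otherwise. Moreover, $3n_4+7n_3\leq156$.
\end{lem}

\begin{proof}
Let $\alpha$ be special. Then $L$ is a free module of rank 1 over the Gaussian or the Eisenstein integers. Let $u$ be a generator and write $\bar\alpha=cu$. We have $|T|=|c|^2\geq2$ and $|c|^2(u,u)=(\bar\alpha,\bar\alpha)\leq2$, with equality only if $\alpha=\bar\alpha\in\Psi$.

Recall the short weights of the irreducible simply laced systems. Non-zero weights of norm less than 1 occur only in $A_n$, and they have norm $n/(n+1)\geq 1/2$. Weights of norm 1 occur only in $A_3$, $D_4$, and $D_n$ with $n\geq5$, where there are $6$, $24$, and $2n$ of them. In particular, a weight of $\Psi$ of norm less than 1 belongs to a single component.

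Let $\mu\in\{\Phi_3,\Phi_6\}$. Then $|c|^2\geq3$, so $u$ belongs to a component $A_1$ or $A_2$. As $wu$ is neither orthogonal nor proportional to $u$, the component is $A_2$. Hence $|T|=3$, and $\alpha$ is a root of this component. If $C$ is cuspidal and $p=3$, then $e(\alpha)=q\geq27$. Otherwise $|H(T)|\leq|M[3]|\leq9$. In both cases $o(\alpha)e(\alpha)\geq6\cdot75/9=50$.

Let $\mu=\Phi_4$. Then $2u=(1-w^2)u\in\Lambda$, so $(u,u)\in\{1/2,1\}$ and $|c|^2\in\{2,4\}$. The $\bZ[w]$-module $T$ is cyclic and killed by 2. Hence $|H(T)|\leq|M[2]|\leq4$ and $o(\alpha)e(\alpha)\geq100$.

To count the roots with $\mu=\Phi_4$, call two components $\{\pm\beta\}$ and $\{\pm w\beta\}$ of type $A_1$ that are interchanged by $w$ a \emph{pair}. If $(u,u)=1/2$, then $\beta=2u$ gives a pair, and either $\alpha\in\{\pm\beta,\pm w\beta\}$ or $\bar\alpha=(\pm\beta\pm w\beta)/2$. If $(u,u)=1$, then $\alpha\in\Psi$, and we may assume $\alpha=(1+w)u$, so $2u=\alpha-w\alpha$. If $\alpha$ and $w\alpha$ lie in different components, then $\alpha/2$ is a weight, so these components form a pair. Otherwise $u$ is a weight of norm 1 of their common component, and it determines $\alpha$.

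Consider a pair. Since $W$ is transitive on pairs of orthogonal roots, we may assume that it consists of the roots $\pm e_7\pm e_8$. The roots with $\bar\alpha\in\{\pm e_7,\pm e_8\}$ are the $\pm e_i\pm e_j$ with $i\leq6<j$ and $e_i\perp V$. So the pair accounts for at most $4+8z$ special roots, where $z$ is the number of $i\leq6$ with $e_i\perp V$.

The other components of $\Psi$ lie in the system $D_6$ on the first six coordinates. No $e_i$ with $i\leq6$ lies in $V$, since $e_i+e_7$ would then be a root of $\Psi$ not orthogonal to the pair. Let $\rho$ be the rank of $\Psi$. If $\rho>2$, the other components thus involve at least $\rho-1$ coordinates, and $z\leq7-\rho$. If $\Psi=A_1^4$, the two other components have disjoint supports, and $z=2$.

The contributions to $3n_4+7n_3$ are therefore bounded as follows.
\begin{center}
\begin{tabular}{lc}
\toprule
Source&Contribution at most\\
\midrule
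a component $A_2$&42\\
a component $A_3$&18\\
a component $D_n$, $n\geq4$&72\\
a pair, $\Psi=A_1^2$&156\\
a pair, $\Psi=A_2\times A_1^2$&84\\
a pair, $\Psi=A_1^4$&60\\
a pair, $\rho=6$&36\\
\bottomrule
\end{tabular}
\end{center}
For $\Psi=A_1^2$, $A_2\times A_1^2$, and $A_1^4$, the totals are at most 156, 126, and 120. For all other $\Psi$ with $\rho\leq6$, each source contributes at most 21 times its rank, so the total is at most 126. If $\rho=8$, then $\Psi=E_8$ and there are no special roots.
\end{proof}

By Lemmas \ref{nonspecial} and \ref{special}, the sum in \eqref{goal} is at most
\[\frac{240+3n_4+7n_3}{400}\leq\frac{396}{400}<1.\]
Together with Propositions \ref{step1} and \ref{dictionary}, this proves Theorem \ref{main2}(1) unless $C$ is cuspidal of characteristic 2.

\subsection{The cuspidal cubic in characteristic 2}\label{sec:char2}

\begin{prop}
Let $q=2^f$ with $f\geq4$, and let $C$ be cuspidal. Then $H(\Lambda)$ contains a regular element for every $w\in W$.
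\end{prop}

\begin{proof}
The space $B=\Lambda/2\Lambda$ with the quadratic form $Q(x)=(x,x)/2$ is a sum of four hyperbolic planes, and roots have $Q=1$. Put $I=(w-1)B$ and $j=\dim I$, so that $I^\perp$ is the fixed space of $w$. We claim that there is a totally singular subspace $U\subseteq I^\perp$ with $\dim(U+I)\geq4$.

If $j\geq4$, take $U=0$. Otherwise choose a bilinear form $b$ on $I$ with $b(x,x)=Q(x)$. The map $x\mapsto(x,b(x,\cdot))$ embeds $I$ isometrically into the hyperbolic space $I\oplus I^*$. By Witt's extension theorem, $B$ is therefore an orthogonal sum of four hyperbolic planes such that $I$ lies in the sum of the first $j$. Take for $U$ a maximal totally singular subspace of the sum of the other $4-j$. This proves the claim.

Consider the $\bF_2[x]$-module $B'=B/U$, where $x$ acts by $w$. For every irreducible polynomial $g$, the space $B'/gB'$ has dimension at most 4 over $\bF_2[x]/(g)$. For $g=x-1$ this is the claim, for $g=x$ the space is zero, and for $\deg g\geq2$ it follows from $\dim B'\leq8$. Hence $B'$ is a direct sum of at most four cyclic modules. If $n$ is the order of $w$, each of them embeds into $\bF_2[x]/(x^n-1)$. By the normal basis theorem, $\bF_{q^n}\subseteq M$ is free of rank $f\geq 4$ over this ring, with $x$ acting by $F$. So $B'$ embeds equivariantly into $M$. The composite $\Lambda\to B'\to M$ is regular, because $Q$ vanishes on $U$.
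\end{proof}

This completes the proofs of Theorem \ref{main2}(1) and Theorem \ref{main1}.

\subsection{Small fields and higher degrees}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
For $q\leq 8$ we use the following examples, all of which satisfy \eqref{star} by Proposition \ref{fit}(1). Here $\omega\in\bF_4\setminus\bF_2$.
\begin{center}
\begin{tabular}{clccccc}
\toprule
$q$&$C$&$A^+$&$A^-$&Type&$R^\pm$&$b$\\
\midrule
2&$y^2+y=x^3$&$\bZ/3$&$\bZ/3$&9&$A_1^4$&2\\
3&cuspidal&$\bZ/3$&$\bZ/3$&9&$A_1^4$&2\\
4&$y^2+y=x^3+\omega x$&$\bZ/5$&$\bZ/5$&19&$A_3$&3\\
5&cuspidal&$\bZ/5$&$\bZ/5$&19&$A_3$&3\\
7&cuspidal&$\bZ/7$&$\bZ/7$&8&$D_4$&4\\
8&split nodal&$\bZ/7$&$\bZ/9$&8&$D_4$&4\\
\bottomrule
\end{tabular}
\end{center}
Each type is represented by an element $w$ that fixes $e_1,\dots,e_b$ and negates $e_{b+1},\dots,e_{2b}$. For types 8 and 9 it is the element used in Lemma \ref{involutions}. For type 19 it sends $e_7$ to $e_8$ and $e_8$ to $-e_7$.

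Suppose that $\varphi\in H(\Lambda)$ is regular. In each example $M$ is a torsion group without 2-torsion, so $\varphi$ extends uniquely to $\Lambda\otimes\bZ[1/2]$. The elements $x_i=\varphi(e_i)$ are separated, with $x_1,\dots,x_b\in A^+$ and $x_{b+1},\dots,x_{2b}\in A^-$. For $q\leq7$, both groups have exactly $b$ classes. So 0 occurs twice among the $x_i$, a contradiction. For $q=8$, up to order and signs we must have $(x_1,\dots,x_4)=(0,1,2,3)$ and $(x_5,\dots,x_8)=(1,2,3,4)$. Since $1+2-3=0$ and $1-2-3+4=0$, some sum $\sum\varepsilon_ix_i$ vanishes. The sign at the entry 0 can be chosen so that $\frac12\sum\varepsilon_ie_i$ is a root, which is again a contradiction.

For $q=9$, let $C$ be given by $y^2=x^3-x$. Then $F=-3$, so $A^+\simeq(\bZ/4)^2$ and $A^-\simeq(\bZ/2)^2$. Type 2 has $R^+=E_7$ and $R^-=A_1$, so \eqref{star} holds by Proposition \ref{fit}. For this type Frobenius has trace 7 on the Picard group. No del Pezzo surface of degree 1 over $\bF_9$ has this trace \cite[Theorem 1.5]{BFL}.
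\end{proof}

\begin{prop}\label{higher}
Let $q\geq11$, $5\leq r\leq7$, and $w\in W(E_r)$. Define $R^\pm$ inside the root system $E_r$. The type of $w$ in degree $9-r$ exists with $C$ if and only if \eqref{star} holds.
\end{prop}

\begin{proof}
Only sufficiency remains to be shown. View $\Lambda_r$ as a primitive sublattice of $\Lambda$. Its orthogonal complement is the root lattice $A_{8-r}$. For $u\in W(A_{8-r})$, a regular homomorphism on $\Lambda$ that is equivariant for $wu$ restricts to one on $\Lambda_r$ that is equivariant for $w$. By Theorem \ref{main2}(1), it suffices to find $u$ such that $wu$ satisfies \eqref{star}.

For $r=6$, take $u$ of order 3. It has no eigenvalue $\pm1$, so $R^\pm$ is unchanged. For $r=5$ or $7$, one of the eigenspaces $\ker(w\mp1)$ has dimension at most 3. Choose $u$ with exactly one real eigenvalue, belonging to this eigenspace. For $r=7$ this is $u=\pm1$, and for $r=5$ it is a 3-cycle or a 4-cycle. Then one of the systems $R^\pm$ is unchanged. The other has rank at most 4, so it fits into its group.
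\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Suppose that types 1 and 83 exist with $C$. Then $q\geq11$, since type 1 has trace 9 and this trace does not occur for $q\leq9$ \cite[Theorem 1.5]{BFL}. Moreover, $E_8$ fits into $A^+$ and $A^-$, so \eqref{star} holds for all $w$. This proves (1).

For $d=1,2,3,4$, the Coxeter number of $E_{9-d}$ is $h=30,18,12,8$. If $q\geq q_d$, then $N^\pm\geq(\sqrt q-1)^2>h-1$. By Proposition \ref{fit}, the system $E_{9-d}$ fits into both groups, so all types exist with $C$.

For $q<q_d$, it suffices to find an elliptic curve for which $A^+$ is cyclic of order less than $h$, since the type of $w=1$ does not exist with such a curve. If $q<h$, take $a=1$. The group then has order $q$ and is cyclic, being a $p$-group on an elliptic curve in characteristic $p$. In the remaining cases, take the following squarefree orders $N^+$:
\begin{itemize}
\item $d=1$: order $26$ for $q=31,32,37$;
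\item $d=2$: order $17$ for $q=19,23,25$;
\item $d=3$: order $10$ for $q=13,16,17$;
\item $d=4$: order $6$ for $q=8,9,11$, and order $7$ for $q=13$.
\end{itemize}
Each time $a=q+1-N^+$ is prime to $q$ and satisfies $|a|\leq2\sqrt q$, so the curve exists.
\end{proof}

\subsection{Open cases}

We have not determined the full list of pairs of a type and a curve that occur over the seven fields with $q\leq9$. By Theorem \ref{main2}(2), each of these fields has obstructions beyond \eqref{star}. Only finitely many pairs are left, and Proposition \ref{dictionary} reduces each of them to a search in the finite group $H(\Lambda)$.

\begin{thebibliography}{99}

\bibitem{BFL} B. Banwait, F. Fit\'e, and D. Loughran, \emph{Del Pezzo surfaces over finite fields and their Frobenius traces}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 35--60.

\bibitem{Bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

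\bibitem{Carter} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{Demazure} M. Demazure, \emph{Surfaces de Del Pezzo II--V}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{K1} L. Karras, \emph{On the inverse Galois problem for del Pezzo surfaces of degree 1}, arXiv:2604.02036 (2026).

\bibitem{K2} L. Karras, \emph{Del Pezzo surfaces of degree 1 over finite fields}, arXiv:2612.39525 (2026).

\bibitem{Lang} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem{Looijenga} E. Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. \textbf{114} (1981), 267--322.

\bibitem{LT} D. Loughran and A. Trepalin, \emph{Inverse Galois problem for del Pezzo surfaces over finite fields}, Math. Res. Lett. \textbf{27} (2020), 845--853.

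\bibitem{Manin} Yu. I. Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem{Merindol} J.-Y. M\'erindol, \emph{Les singularit\'es simples elliptiques, leurs d\'eformations, les surfaces de Del Pezzo et les transformations quadratiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 17--44.

\bibitem{RT} S. Rybakov and A. Trepalin, \emph{Minimal cubic surfaces over finite fields}, arXiv:1611.02475 (2016).

\bibitem{Trepalin} A. Trepalin, \emph{Del Pezzo surfaces over finite fields}, Finite Fields Appl. \textbf{68} (2020), 101741.

\bibitem{Trip} M. T. Trip, \emph{Existence of minimal del Pezzo surfaces of degree 1 with conic bundles over finite fields}, arXiv:2603.20054 (2026).

\bibitem{Waterhouse} W. C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
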